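\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\II}{I\!I}

\begin{document}

\title[A short proof of rigidity for area-minimizing two-spheres]{A short proof of the rigidity of area-minimizing two-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

In a manifold of nonnegative Ricci curvature, a closed two-sided hypersurface which minimizes area has a product neighborhood. This comes from the comparison theorem of Heintze and Karcher \cite{Heintze-Karcher}, according to which the equidistant hypersurfaces cannot have larger area.

Under a lower bound on the scalar curvature alone, that comparison is not available. In dimension three, Schoen and Yau \cite{Schoen-Yau} found that such a bound still restricts the topology of an area-minimizing surface, and Bray, Brendle, and Neves \cite{Bray-Brendle-Neves} proved a sharp rigidity theorem for two-spheres. This paper gives a short proof of their theorem by reducing it to the case of nonnegative Ricci curvature.

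Let $M$ be a closed connected three-manifold, orientable or not, such that $\pi_2(M) \neq 0$. Write $\mathscr{F}$ for the collection of smooth maps $S^2 \to M$ that are not null-homotopic. For a Riemannian metric $g$ on $M$, with scalar curvature $R = R_g$, put
\begin{equation}
\label{systole}
\mathscr{A}(M,g) = \inf_{f \in \mathscr{F}} \area(S^2,f^* g).
\end{equation}

\begin{theorem}[Bray, Brendle, and Neves \cite{Bray-Brendle-Neves}]
\label{main}
Every Riemannian metric $g$ on $M$ satisfies
\begin{equation}
\label{inequality}
\mathscr{A}(M,g) \, \inf_M R \leq 8\pi.
\end{equation}
In the case of equality, a constant multiple of $g$ lifts to the standard product metric on the universal cover, which is $S^2 \times \mathbb{R}$.
\end{theorem}

The usual proof of \eqref{inequality} shows that the integral of $R$ over a least-area sphere is at most $8\pi$. We obtain the rigidity statement by applying this bound to one other metric. Suppose that equality holds and that the Ricci curvature is negative in some direction. Stretching the metric in that direction decreases no area, and it raises the average of the scalar curvature to first order. A conformal factor, found by solving a Poisson equation, spreads the gain evenly over $M$. In the resulting metric, the integral of the scalar curvature exceeds $8\pi$ on every immersed sphere in $\mathscr{F}$, which is impossible. Hence $\Ric \geq 0$, and equidistant surfaces give the splitting.

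The proof in \cite{Bray-Brendle-Neves} first determines the geometry along a minimizer. It then constructs nearby spheres of constant mean curvature by the implicit function theorem, controls their areas through the Jacobi equation for the lapse, shows that their normal field is parallel, and repeats the construction to extend the splitting. Micallef and Moraru \cite{Micallef-Moraru} gave a more elementary area comparison, based on the same constant mean curvature spheres. None of these steps is needed below. We share with \cite{Bray-Brendle-Neves} the existence theorem of Meeks and Yau \cite{Meeks-Yau}; apart from that, the only partial differential equation to be solved is the Poisson equation on $M$. Our argument is global, so it does not give the local splitting near a locally minimizing sphere which the constant mean curvature method also yields. Stern \cite{Stern} used harmonic maps to $S^1$ to prove a homological variant of Theorem \ref{main}. That variant requires $b_1(M) > 0$.

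The idea of deforming a metric by means of its Ricci tensor and then conformally goes back to Bourguignon (see \cite{Kazdan-Warner}), and a deformation of the metric also underlies the theorem of Cai and Galloway \cite{Cai-Galloway} on minimal tori. The work closest to ours is that of Gromov and Zhu \cite{Gromov-Zhu}, to whom the use of an \emph{increasing} deformation to obtain $\Ric \geq 0$ should be credited (see also \cite{Bi-Zhu}, Proposition 5.1). They first show that the scalar curvature is constant, then differentiate the lowest eigenvalue of a Schr\"odinger operator, and pass to a warped product with a circle. Their rigidity theorem (\cite{Gromov-Zhu}, Theorem 1.3) rests on an inequality proved with $\mu$-bubbles, and for closed three-manifolds it assumes a map of non-zero degree to the product of a surface and a circle. What is added here is the observation that, because $R \, d\mu$ is scale invariant on a surface, a single Poisson equation can replace those steps. This gives Theorem \ref{main} with no further topological hypothesis.

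\section{Proof of (\ref{inequality})}

Throughout this section, the metric $g$ is arbitrary. We quote one result from the theory of minimal surfaces.

\begin{proposition}[Meeks and Yau \cite{Meeks-Yau}, Theorem 7]
\label{minimizer}
The infimum in \eqref{systole} is attained by a smooth immersion $f \in \mathscr{F}$.
\end{proposition}

Fix such an immersion $f$. Its normal bundle is a line bundle over a simply connected space, so we can choose a unit normal field $\nu$ along $f$. Define $\Phi: S^2 \times \mathbb{R} \to M$ and $f_t: S^2 \to M$ by
\[\Phi(x,t) = f_t(x) = \exp_{f(x)}(t \, \nu(x)),\]
and let $A(t) = \area(S^2,f_t^* g)$. Each $f_t$ is homotopic to $f$, so that
\begin{equation}
\label{minimum}
A(t) \geq A(0) \quad \text{for all } t \in \mathbb{R}.
\end{equation}
By the Gauss lemma,
\begin{equation}
\label{gauss.lemma}
\Phi^* g = f_t^* g + dt^2.
\end{equation}

The set of all $t$ for which $f_t$ is an immersion is open; let $I$ be its connected component containing $0$. For $t \in I$, the immersion $f_t$ has unit normal $\nu_t = \frac{\partial}{\partial t} f_t$ and second fundamental form $\II_t = \frac{1}{2} \frac{\partial}{\partial t} f_t^* g$. Its mean curvature $H_t = \tr \II_t$ satisfies the standard identities
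\begin{equation}
\label{riccati}
A'(t) = \int_{S^2} H_t \, d\mu_{f_t^* g}, \qquad \frac{\partial}{\partial t} H_t = -\Ric(\nu_t,\nu_t) - |\II_t|^2.
\end{equation}
Moreover, $H_0 = 0$ because $f$ minimizes area. In integrals over $S^2$, functions on $M$ are understood to be composed with the immersion in question.

\begin{proposition}
\label{total.curvature}
If $f \in \mathscr{F}$ is an immersion which attains the infimum in \eqref{systole}, then
\[\int_{S^2} R \, d\mu_{f^* g} \leq 8\pi.\]
\end{proposition}

\textbf{Proof.}
This is the computation of Schoen and Yau \cite{Schoen-Yau}. From \eqref{minimum}, \eqref{riccati}, and $H_0 = 0$, we get
\[0 \leq A''(0) = -\int_{S^2} (\Ric(\nu,\nu) + |\II_0|^2) \, d\mu_{f^* g}.\]
Let $K$ be the Gaussian curvature of $f^* g$. Since $H_0 = 0$, the Gauss equation reads $R = 2K + 2 \Ric(\nu,\nu) + |\II_0|^2$. Integrating and using the Gauss--Bonnet theorem, we find
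\[\int_{S^2} R \, d\mu_{f^* g} = 8\pi - 2A''(0) - \int_{S^2} |\II_0|^2 \, d\mu_{f^* g} \leq 8\pi,\]
as required. \\

The integral in Proposition \ref{total.curvature} is at least $\mathscr{A}(M,g) \, \inf_M R$, and \eqref{inequality} follows.

\section{The case of equality}

Assume from now on that $g$ gives equality in \eqref{inequality}. Both factors on the left are then positive, and their product is scale invariant. We normalize $g$ so that $\inf_M R = 2$ and $\mathscr{A}(M,g) = 4\pi$.

Recall that, for a smooth family of metrics $g_s$ with $g_0 = g$ and $\frac{\partial}{\partial s} g_s \big|_{s=0} = h$, one has
\begin{equation}
\label{linearization}
\frac{\partial}{\partial s} R_{g_s} \Big|_{s=0} = \Div \Div h - \Delta \tr h - \langle \Ric,h \rangle,
\end{equation}
where $\Delta = \Div \nabla$ and the right-hand side is computed with respect to $g$ (see \cite{Besse}, Theorem 1.174).

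\begin{proposition}
\label{ricci}
The metric $g$ has nonnegative Ricci curvature.
\end{proposition}

\textbf{Proof.}
Suppose that $\Ric(v,v) < 0$ for some tangent vector $v$. Extending $v$ and multiplying by a cutoff function, we obtain a smooth vector field $X$ with $\int_M \Ric(X,X) \, d\mu_g < 0$. Let $k$ be the positive semidefinite tensor $g(X,\cdot) \otimes g(X,\cdot)$, and set
\[\psi = \Div \Div k - \Delta \tr k - \Ric(X,X).\]
The first two terms integrate to zero, so the mean value $c$ of $\psi$ is positive. As $\psi - c$ has mean value zero, there is a smooth function $u$ on $M$ with
\[2 \, \Delta u = \psi - c.\]

Consider the metrics
\[g_s = e^{su} \, (g + sk)\]
for $s$ near $0$. We apply \eqref{linearization} with $h = k + ug$. The tensor $k$ contributes $\psi$, and the tensor $ug$ contributes $\Delta u - 3 \, \Delta u - uR$. Thus
\[\frac{\partial}{\partial s} \big( e^{su} R_{g_s} \big) \Big|_{s=0} = uR + (\psi - 2 \, \Delta u - uR) = c.\]
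Since $M$ is compact, $e^{su} R_{g_s} = R + cs + O(s^2)$ uniformly on $M$. Because $R \geq 2$ and $c > 0$, we can fix a small $s > 0$ such that
\begin{equation}
\label{gain}
e^{su} R_{g_s} > 2 \quad \text{everywhere on } M.
\end{equation}

Propositions \ref{minimizer} and \ref{total.curvature}, applied to the metric $g_s$, provide an immersion $\varphi \in \mathscr{F}$ with $\int_{S^2} R_{g_s} \, d\mu_{\varphi^* g_s} \leq 8\pi$. On the other hand, $g_s \geq e^{su} g$, and since $S^2$ is two-dimensional this gives $d\mu_{\varphi^* g_s} \geq e^{su} \, d\mu_{\varphi^* g}$. By \eqref{gain}, the function $R_{g_s}$ is positive and
\begin{align*}
8\pi \geq \int_{S^2} R_{g_s} \, d\mu_{\varphi^* g_s}
&\geq \int_{S^2} e^{su} R_{g_s} \, d\mu_{\varphi^* g} \\
&> 2 \area(S^2,\varphi^* g) \geq 2 \, \mathscr{A}(M,g) = 8\pi.
\end{align*}
This contradiction shows that $\Ric \geq 0$. \\

We return to a minimizer $f$ for the metric $g$, with $\Phi$, $f_t$, and $I$ as in Section 2. The next step is the classical argument mentioned at the beginning of the paper.

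\begin{proposition}
\label{product}
We have $\Phi^* g = f^* g + dt^2$ on all of $S^2 \times \mathbb{R}$.
\end{proposition}

\textbf{Proof.}
By \eqref{riccati} and Proposition \ref{ricci}, the function $t \mapsto H_t(x)$ is nonincreasing on $I$ for each $x \in S^2$. It vanishes at $t = 0$, so $t \, H_t \leq 0$. Therefore $t \, A'(t) \leq 0$, and $A(t) \leq A(0)$ on $I$. In view of \eqref{minimum}, $A$ is constant on $I$. For each $t \in I$, the function $H_t$ then has integral zero and does not change sign, so it vanishes identically. The second identity in \eqref{riccati}, together with $\Ric \geq 0$, now forces $\II_t = 0$.

It follows that $f_t^* g = f^* g$ for all $t \in I$, and by continuity for all $t$ in the closure of $I$. In particular, $f_t$ is an immersion for all $t$ in the closure of $I$. So $I$ is closed as well as open, which means that $I = \mathbb{R}$. The claim now follows from \eqref{gauss.lemma}. \\

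By Proposition \ref{product}, $\Phi$ is a local isometry from the complete, simply connected manifold $(S^2 \times \mathbb{R}, f^* g + dt^2)$ to $(M,g)$. It is therefore the universal covering (see \cite{Cheeger-Ebin}, Section 1.11). The product metric has scalar curvature $2K$, where $K$ is the Gaussian curvature of $f^* g$, so $R \geq 2$ gives $K \geq 1$. Finally,
\[\int_{S^2} K \, d\mu_{f^* g} = 4\pi = \area(S^2,f^* g),\]
so $K = 1$ everywhere and $(S^2,f^* g)$ is the round unit sphere. Theorem \ref{main} is proved.

\end{document}
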